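\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\bb{\mathfrak{b}}
\def\A{\mathcal{A}}
\def\bS{\mathbf{S}}
\def\bB{\mathbf{B}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\qed}{\hfill\mbox{$\square$}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large\bf An Elementary Derivation of the KZ and Dynamical Equations
for Hypergeometric Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The bispectral problem of J. Duistermaat and A. Gr\"unbaum \cite{DG} asks for
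eigenfunctions of differential operators that also obey differential equations in
the spectral parameter. G. Felder, Y. Markov, V. Tarasov and A. Varchenko
\cite{FMTV} found a vector-valued example. The Knizhnik--Zamolodchikov (KZ)
equations, deformed by an element $\mu$ of a Cartan subalgebra, are compatible
with a second system, the dynamical equations, in which $\mu$ is the variable.
The main theorem of \cite{FMTV} says that the hypergeometric integrals of
V. Schechtman and A. Varchenko \cite{SV}, with an exponential factor inserted,
solve both systems. It holds for simple Lie algebras, for symmetrizable
Kac--Moody algebras, and for their analogues without Serre relations.

The proof in \cite{FMTV} uses the comparison, made in \cite{SV}, of
Orlik--Solomon algebras and flag complexes with Lie algebra homology. It also uses
the contravariant form and a reduction to weights in which no simple root is
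repeated. Compatibility in the general case is then deduced from a formula for the
determinant of a period matrix \cite{MTV}.

Parts of the result have other proofs. The case of $sl_2$ is due to H. Babujian
and A. Kitaev \cite{BK}. The KZ equations with $\mu=0$ were treated by
I. Cherednik \cite{Ch} with affine Lie algebras, by H. Awata, A. Tsuchiya and
Y. Yamada \cite{ATY} with free fields, and by E. Looijenga \cite{L} with
polydifferentials. A difference analogue for $sl_N$ is proved in \cite{MV}.
The flatness of the dynamical, or Casimir, connection can be checked
algebraically, see \cite[Sect.~2]{FMTV}, \cite{MTL}, \cite{ATL}. For the statement
that the integrals satisfy the dynamical equations of a general Lie algebra we know
only the original proof, on which later work such as \cite{EV} relies.

Here we prove the theorem in its full generality from two partial fraction
identities. They give a formula for the action of all raising operators on the
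integrand (Proposition~\ref{raise}), and each system of equations follows from it
by one integration by parts. Repeated roots and special values of the parameters
need no separate treatment. We then construct a basis of solutions by computing
residues, and this gives compatibility. No result of \cite{FMTV} or \cite{SV} is
assumed.

Several ingredients are known. The telescoping sum of Lemma~\ref{cut} and the
integration by parts in Proposition~\ref{dyn} are, in other notation, the opening
steps of \cite[Sect.~6]{FMTV}. Lemma~\ref{insert} is a form of the Ward identity
for screening currents \cite{ATY} and of the shuffle rules of \cite{RSV}, \cite{L}.
Proposition~\ref{raise} is in substance the top degree part of the comparison of
complexes in \cite{SV}; for simple roots its dual form is in \cite[Sect.~1]{L}, as
is the partial fraction used in Proposition~\ref{kz}. The simplification lies in
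the short direct proof of Proposition~\ref{raise} for all roots at once, and in the
use of this one formula for both systems.

Sect.~\ref{equations} and Sect.~\ref{solutions} state the results for Lie algebras
with a non-degenerate invariant form. Sect.~\ref{free} defines the equations in the
absence of Serre relations. The identities are proved in Sect.~\ref{identities} and
applied in Sect.~\ref{derivation}. The proofs of the theorems are completed in
Sect.~\ref{main}.

\section{KZ and dynamical differential equations}\label{equations}

Fix a finite dimensional complex vector space $\h$ with a non-degenerate symmetric
bilinear form $(\,,\,)$, and linearly independent $\alpha_1,\dots,\alpha_r\in\h^*$.
The form identifies $\h^*$ with $\h$; let $h_i\in\h$ correspond to $\alpha_i$. We
write $\alpha>0$ if $\alpha$ is a non-zero combination of the $\alpha_i$ with
non-negative integer coefficients.

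Let $\g=\g_-\oplus\h\oplus\g_+$ be a Lie algebra in which $\h$ is abelian, $\g_+$
and $\g_-$ are generated by elements $e_i$ and $f_i$ of weights $\alpha_i$ and
$-\alpha_i$, and $[e_i,f_j]=\delta_{ij}h_i$. Assume that $(\,,\,)$ extends to a
non-degenerate symmetric invariant form on $\g$. This covers simple Lie algebras,
symmetrizable Kac--Moody algebras \cite{K}, and all the algebras denoted $\bar\g$
in \cite{FMTV}. For a positive root $\alpha$ let $(e_{\alpha,l})$ and
$(f_{\alpha,l})$ be dual bases of $\g_\alpha$ and $\g_{-\alpha}$.

Let $V=V_1\otimes\dots\otimes V_n$, where $V_j$ is any module generated by a highest
weight vector $v_j$ of weight $\Lambda_j$. A superscript $(j)$ indicates action on
the $j$th factor. Put
\begin{gather}
R^{ij}_\alpha=\sum_l f_{\alpha,l}^{(i)}\,e_{\alpha,l}^{(j)},\qquad
\Delta_\alpha=\sum_{i,j=1}^nR^{ij}_\alpha, \label{R}\\
\Omega^{ij}=\Omega_0^{ij}+\sum_{\alpha>0}\bigl(R^{ij}_\alpha+R^{ji}_\alpha\bigr)
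\qquad(i\ne j). \label{Omega}
\end{gather}
Here $\Omega_0^{ij}$ multiplies a tensor product of weight vectors by the scalar
product of the $i$th and $j$th weights, and $R^{ij}_\alpha=0$ if $\alpha$ is not a
root. Thus $\Omega^{ij}$ is the Casimir tensor, and $\Delta_\alpha$ is
$\sum_lf_{\alpha,l}e_{\alpha,l}$ acting on $V$. These operators preserve the weight
spaces, and on each weight space only finitely many of them are non-zero.

Let $\kappa\in\C^\times$. The KZ equations $\nabla_iu=0$, $i=1,\dots,n$, and the
dynamical equations $D_{\mu'}u=0$, $\mu'\in\h$, for a $V$-valued function of
$(z,\mu)\in\C^n\times\h$ are given by
\begin{align}
\nabla_i&=\kappa\frac{\partial}{\partial z_i}-\mu^{(i)}
-\sum_{j\ne i}\frac{\Omega^{ij}}{z_i-z_j},\label{KZ}\\
D_{\mu'}&=\kappa\,\partial_{\mu'}-\sum_{j=1}^nz_j\,\mu'^{(j)}
-\sum_{\alpha>0}\frac{\la\alpha,\mu'\ra}{\la\alpha,\mu\ra}\,\Delta_\alpha,
\label{D}
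\end{align}
where $\partial_{\mu'}$ differentiates in $\mu$ along $\mu'$.

\begin{theorem}[\cite{FMTV}]\label{compat}
The operators \eqref{KZ} and \eqref{D} commute pairwise.
\end{theorem}

\section{Hypergeometric solutions}\label{solutions}

Fix $m\ge0$ and a map $c$ from $[m]=\{1,\dots,m\}$ to $\{1,\dots,r\}$. Let
$\lambda=\sum_a\alpha_{c(a)}$, and let $V_\lambda\subset V$ be the subspace of
weight $\sum_j\Lambda_j-\lambda$. The integration variables are $t_1,\dots,t_m$.
To treat them together with the $z_j$, put
\[
\beta_a=-\alpha_{c(a)}\quad(a\in[m]),\qquad
t_{m+j}=z_j,\quad\beta_{m+j}=\Lambda_j\quad(j=1,\dots,n).
\]
The scalar part of the integrand is
\[
\Psi=\exp\Bigl(\frac1\kappa\sum_{p=1}^{m+n}\la\beta_p,\mu\ra t_p\Bigr)\,
\Phi^{1/\kappa},\qquad
\Phi=\prod_{1\le p<q\le m+n}(t_p-t_q)^{(\beta_p,\beta_q)}.
\]
For $S\subset[m]$ and non-commuting letters $x_a$, $a\in S$, define
\begin{align*}
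F_S&=\sum\frac{x_{a_1}\cdots x_{a_s}}
{(t_{a_1}-t_{a_2})\cdots(t_{a_{s-1}}-t_{a_s})},\\
U_S(\zeta)&=\sum\frac{x_{a_1}\cdots x_{a_s}}
{(t_{a_1}-t_{a_2})\cdots(t_{a_{s-1}}-t_{a_s})(t_{a_s}-\zeta)},
\end{align*}
with sums over all orderings $(a_1,\dots,a_s)$ of $S$. By convention
$F_\varnothing=0$, $F_{\{a\}}=x_a$ and $U_\varnothing=1$. Unless other values are
specified, $x_a=f_{c(a)}$. For a sequence $\bS=(S_1,\dots,S_n)$ of disjoint,
possibly empty, subsets of $[m]$ put
\[
W_\bS=U_{S_1}(z_1)v_1\otimes\dots\otimes U_{S_n}(z_n)v_n .
\]
The {\it weight function} is $W=\sum_\bS W_\bS$, summed over all decompositions
$[m]=S_1\sqcup\dots\sqcup S_n$. It takes values in $V_\lambda$. With
$dt=dt_1\wedge\dots\wedge dt_m$, the form $W\,dt$ is the form $\omega(z,t)$ of
\cite[Sect.~3]{FMTV} at fixed $z$; the signs in $\omega$ disappear when the $dt_a$
are put in increasing order.

A {\it hypergeometric integral} is a function
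\begin{equation}\label{u}
u(z,\mu)=\int_{\gamma(z)}\Psi\,W\,dt,
\end{equation}
where $\gamma(z)$ is a horizontal family of twisted cycles in the complement of
the hyperplanes $t_p=t_q$. We use only the two basic properties of such a family:
one may differentiate under the integral sign, and the integral of
$\partial(\Psi\varphi)/\partial t_a$, $a\in[m]$, is zero for every rational function
$\varphi$ with poles on these hyperplanes. Thus the cycles may be compact, or may go
to infinity where $\Psi$ decays exponentially. Integrals over chambers bounded by the
hyperplanes are understood, as usual, by analytic continuation in the exponents.

\begin{theorem}[{\cite[Theorems 3.1, 3.2]{FMTV}}]\label{hyper}
Every hypergeometric integral \eqref{u} satisfies the KZ equations and the
dynamical equations.
\end{theorem}

Theorems~\ref{compat} and \ref{hyper} will be deduced in Sect.~\ref{main} from
their analogues without Serre relations.

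\section{Free Lie algebras}\label{free}

Let $\n$ be the free Lie algebra on $f_1,\dots,f_r$, and let $\bb=\h\oplus\n$, with
$\h$ abelian and $[h,f_i]=-\la\alpha_i,h\ra f_i$. The Verma module $M_j$ is the
$\bb$-module with basis the words $f_{i_1}\cdots f_{i_s}v_j$, where $v_j$ has weight
$\Lambda_j$. Put $M=M_1\otimes\dots\otimes M_n$. The formulae of
Sect.~\ref{solutions} define $W$ and $u$ with values in the weight space $M_\lambda$.

Without Serre relations the invariant form may be degenerate, so there are no dual
bases. Their role is played by the linear map $\nu:M_j\to\n\otimes M_j$ of
\cite{SV}, defined on words by
\begin{equation}\label{nu}
\nu(v_j)=0,\qquad \nu(f_iw)=f_i\otimes h_iw+f_i\,\nu(w),
\end{equation}
where $x(y\otimes w)=[x,y]\otimes w+y\otimes xw$. Choose a basis $(f_{\alpha,l})$ of
the subspace of weight $-\alpha$ in $\n$, and {\it define} operators $e_{\alpha,l}$
on $M_j$ by
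\begin{equation}\label{fe}
\nu(w)=\sum_{\alpha>0}\sum_lf_{\alpha,l}\otimes e_{\alpha,l}\,w .
\end{equation}
Now \eqref{R}--\eqref{D} make sense on $M$ and do not depend on the bases.

These are the equations of \cite[Sect.~4.1]{FMTV}. There $\nu$ is called
$\nu_{M-}$, and the elements $y^{(\alpha)}_l$, $(y^{(\alpha)}_l)^*$ of the Drinfeld
double act on each factor, by definition, as our $f_{\alpha,l}$, $e_{\alpha,l}$. The
operators $\Delta_{+,\alpha}$ and $\Omega_{+,ij}$ of that paper are our
$\Delta_\alpha$ and $\Omega^{ij}$. We shall need nothing about them beyond
\eqref{nu}.

Denote by $\pi$ the natural surjections $\n\to\g_-$, $M_j\to V_j$ and $M\to V$.

\begin{lemma}\label{quotient}
We have $\pi R^{ij}_\alpha=R^{ij}_\alpha\pi$ for all $i,j,\alpha$. Hence $\pi$
intertwines the operators \eqref{KZ}, \eqref{D} on $M$ and on $V$.
\end{lemma}

\pf Define $\nu':V_j\to\g_-\otimes V_j$ by \eqref{fe}, using the dual bases of $\g$.
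It suffices to show that $\nu'$ obeys \eqref{nu}, since then
$(\pi\otimes\pi)\nu=\nu'\pi$ by induction on the length of a word. Clearly
$\nu'(v_j)=0$. Let $e\in\g_+$. Pairing the first factor with $e$ turns $\nu'(w)$
into $ew$. By invariance of the form, $[e,f_i]=(e,f_i)h_i+e'$ with $e'\in\g_+$, and
$(e,[f_i,y])=(e',y)$ for $y\in\g_-$. So the second equation of \eqref{nu}, paired
with $e$, reads $ef_iw=(e,f_i)h_iw+e'w+f_iew$, which is true. \qed

\section{Identities for the weight function}\label{identities}

In the next two lemmas the letters $x_a$ are arbitrary and $U_S=U_S(\zeta)$. We
write $a$ for the set $\{a\}$.

\begin{lemma}\label{cut}
For $a\in S$,
\[
(t_a-\zeta)\,U_S=\sum_{A\sqcup B=S,\ a\in A}F_A\,U_B .
\]
\end{lemma}

\pf In the term of an ordering with $a=a_k$, write
\[
t_a-\zeta=(t_{a_k}-t_{a_{k+1}})+\dots+(t_{a_{s-1}}-t_{a_s})+(t_{a_s}-\zeta).
\]
Each summand cancels one factor of the denominator. This cuts the ordering into an
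ordering of a set $A\ni a$ followed by an ordering of its complement $B$. Every such
pair of orderings arises once. \qed

\begin{lemma}\label{insert}
For $a\notin S$,
\begin{align}
F_{S\cup a}&=\sum_{b\in S}\frac{F_S|_{x_b\to[x_a,x_b]}}{t_a-t_b}
\qquad(S\ne\varnothing),\label{insF}\\
U_{S\cup a}&=\sum_{b\in S}\frac{U_S|_{x_b\to[x_a,x_b]}}{t_a-t_b}
+\frac{U_S\,x_a}{t_a-\zeta}.\label{insU}
\end{align}
\end{lemma}

\pf Fix an ordering of $S$. Inserting $a$ between a left neighbour $b$ and a right
neighbour $b'$ multiplies its coefficient by
\[
\frac{t_b-t_{b'}}{(t_b-t_a)(t_a-t_{b'})}=\frac1{t_a-t_{b'}}-\frac1{t_a-t_b}.
\]
If a neighbour is missing, the corresponding fraction on the right is omitted,
except that at the right end of $U_S$ one takes $t_{b'}=\zeta$. So $1/(t_a-t_b)$
occurs with a plus sign when $x_a$ stands just before $x_b$, and with a minus sign
when it stands just after $x_b$. The fraction $1/(t_a-\zeta)$ occurs when $x_a$
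stands last. \qed

By \eqref{insF} and induction, $F_A$ is a combination of iterated commutators. For
$x_a=f_{c(a)}$ it therefore takes values in $\n$, and has weight $-\alpha_A$, where
$\alpha_A=\sum_{a\in A}\alpha_{c(a)}$. For disjoint $P,Q\subset[m+n]$ put
\[
E(P,Q)=\sum_{p\in P}\sum_{q\in Q}\frac{(\beta_p,\beta_q)}{t_p-t_q}.
\]

\begin{proposition}\label{raise}
For $S\subset[m]$ and $j=1,\dots,n$,
\[
\nu\bigl(U_S(z_j)v_j\bigr)=-\sum_{A\sqcup B=S}E\bigl(A,B\cup\{m+j\}\bigr)\;
F_A\otimes U_B(z_j)v_j .
\]
\end{proposition}

\pf Take $\zeta=z_j$. For $y\in\n$ and $g\in\bb$, regard $y\otimes g$ as the map
$w\mapsto y\otimes gw$ from $M_j$ to $\n\otimes M_j$. It may be substituted for one
letter of a word: the letters to its right act on $M_j$, and those to its left act
on $\n\otimes M_j$. With this convention
\begin{equation}\label{leibniz}
[x,y\otimes g]=[x,y]\otimes g+y\otimes[x,g],\qquad x\in\n .
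\end{equation}
By \eqref{nu}, $\nu$ replaces one letter $f_i$ of a word by $f_i\otimes h_i$ in all
possible ways. Thus
\begin{equation}\label{oneletter}
\nu(U_Sv_j)=\sum_{k\in S}U_S|_{x_k=f_{c(k)}\otimes h_{c(k)}}\,v_j .
\end{equation}

We claim that for $k\notin T$, and for arbitrary $x_b\in\n$ $(b\in T)$, $y\in\n$,
$g\in\bb$, $w\in M_j$,
\begin{equation}\label{product}
U_{T\cup k}|_{x_k=y\otimes g}\,w=\sum_{A'\sqcup B=T}
F_{A'\cup k}|_{x_k=y}\otimes U_{B\cup k}|_{x_k=g}\,w .
\end{equation}
For $T=\varnothing$ both sides are $y\otimes gw/(t_k-\zeta)$. If $X_T$ denotes either
side and $a\notin T\cup k$, then
\[
X_{T\cup a}=\sum_{b\in T}\frac{X_T|_{x_b\to[x_a,x_b]}}{t_a-t_b}
+\frac{X_T|_{y\to[x_a,y]}+X_T|_{g\to[x_a,g]}}{t_a-t_k}
+\frac{X_T|_{w\to x_aw}}{t_a-\zeta}.
\]
For the left side this is \eqref{insU} combined with \eqref{leibniz}. On the right
side, $a$ joins either $A'$ or $B$. In the first case \eqref{insF} gives the
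substitutions in $y$ and in $x_b$, $b\in A'$. In the second case \eqref{insU} gives
those in $g$, in $w$ and in $x_b$, $b\in B$. So \eqref{product} follows by induction.

Finally, let $x_b=f_{c(b)}$ for $b\in B$. Since
$[h_{c(k)},x_b]=-(\beta_k,\beta_b)x_b$ and
$h_{c(k)}v_j=-(\beta_k,\beta_{m+j})v_j$, formula \eqref{insU} gives
\[
U_{B\cup k}|_{x_k=h_{c(k)}}\,v_j=-E\bigl(k,B\cup\{m+j\}\bigr)\,U_Bv_j .
\]
Substitute this and \eqref{product} into \eqref{oneletter}, put $A=A'\cup k$, and
sum over $k\in A$. \qed

\noindent{\it Example.} Let $S=\{1,2\}$, $c(a)=a$, $z_j=0$, $v=v_j$,
$\ell_a=(\alpha_a,\Lambda_j)$ and $b=(\alpha_1,\alpha_2)$. The Proposition reads
\begin{multline*}
\nu\Bigl(\frac{f_1f_2v}{(t_1-t_2)t_2}+\frac{f_2f_1v}{(t_2-t_1)t_1}\Bigr)
=\Bigl(\frac{\ell_1}{t_1}+\frac{\ell_2}{t_2}\Bigr)\frac{[f_1,f_2]}{t_1-t_2}\otimes v\\
+\Bigl(\frac{\ell_1}{t_1}-\frac b{t_1-t_2}\Bigr)f_1\otimes\frac{f_2v}{t_2}
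+\Bigl(\frac{\ell_2}{t_2}-\frac b{t_2-t_1}\Bigr)f_2\otimes\frac{f_1v}{t_1}.
\end{multline*}

\section{Derivation of the differential equations}\label{derivation}

In this section $W$ takes values in $M_\lambda$. A sum over $\bS$ runs over the
decompositions $[m]=S_1\sqcup\dots\sqcup S_n$. A sum over $A,\bB$ runs over the
decompositions $[m]=A\sqcup B_1\sqcup\dots\sqcup B_n$ with $A\ne\varnothing$. Write
$\hat S_j=S_j\cup\{m+j\}$ and $\hat B_j=B_j\cup\{m+j\}$. For $P\subset[m+n]$ put
\[
\beta_P=\sum_{p\in P}\beta_p,\qquad
\partial_P=\sum_{p\in P}\frac{\partial}{\partial t_p}.
\]
The $j$th factor of $W_\bS$ has weight $\beta_{\hat S_j}$.

The operator $R^{ij}_\alpha$ applies $\nu$ to the $j$th factor, keeps the part whose
$\n$-component has weight $-\alpha$, and lets that component act on the $i$th
factor. So Proposition~\ref{raise} gives, for all $i$ and $j$, equal or not,
\begin{equation}\label{RW}
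R^{ij}_\alpha W=-\sum_{A,\bB:\ \alpha_A=\alpha}E(A,\hat B_j)\,F_A^{(i)}W_\bB .
\end{equation}
The same coefficients appear in the derivatives of $\Psi$. Indeed, $\partial_P$
kills $t_p-t_q$ for $p,q\in P$, so
\begin{equation}\label{dPsi}
\kappa\,\partial_P\Psi=\bigl(\la\beta_P,\mu\ra+E(P,[m+n]\setminus P)\bigr)\Psi .
\end{equation}

\begin{proposition}\label{dyn}
With $F_A$ acting on $M$ as $\sum_iF_A^{(i)}$, we have
\[
D_{\mu'}(\Psi W)=\kappa\sum_{A,\bB}
\frac{\la\alpha_A,\mu'\ra}{\la\alpha_A,\mu\ra}\,\partial_A\bigl(\Psi F_AW_\bB\bigr).
\]
\end{proposition}

\pf Differentiating the exponential and applying Lemma~\ref{cut} in each factor, we
get
\begin{align}
\Bigl(\kappa\partial_{\mu'}-\sum_jz_j\mu'^{(j)}\Bigr)(\Psi W)
&=\Psi\sum_\bS\sum_j\sum_{a\in S_j}\la\beta_a,\mu'\ra(t_a-z_j)W_\bS\notag\\
&=-\Psi\sum_{A,\bB}\la\alpha_A,\mu'\ra F_AW_\bB .\label{first}
\end{align}
The function $F_AW_\bB$ involves the variables $t_a$, $a\in A$, only through their
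differences, so $\partial_A$ kills it. The complement of $A$ in $[m+n]$ is the union
of the $\hat B_j$. Hence \eqref{dPsi}, and \eqref{RW} summed over $i$ and $j$, give
\[
\kappa\sum_{A,\bB:\ \alpha_A=\alpha}\partial_A\bigl(\Psi F_AW_\bB\bigr)
=-\la\alpha,\mu\ra\,\Psi\sum_{A,\bB:\ \alpha_A=\alpha}F_AW_\bB
-\Psi\,\Delta_\alpha W .
\]
Multiply by $\la\alpha,\mu'\ra/\la\alpha,\mu\ra$, sum over $\alpha$, and compare with
\eqref{first}. \qed

\begin{proposition}\label{kz}
For $i=1,\dots,n$,
\[
\nabla_i(\Psi W)=-\kappa\sum_\bS\partial_{S_i}\bigl(\Psi W_\bS\bigr).
\]
\end{proposition}

\pf Let $j\ne i$. Writing $z_i-z_j=(t_p-t_q)-(t_p-z_i)+(t_q-z_j)$ for
$p\in\hat S_i$, $q\in\hat S_j$, we find
\begin{multline*}
(z_i-z_j)\,E(\hat S_i,\hat S_j)=(\beta_{\hat S_i},\beta_{\hat S_j})\\
-\sum_{a\in S_i}E(a,\hat S_j)(t_a-z_i)-\sum_{a\in S_j}E(a,\hat S_i)(t_a-z_j).
\end{multline*}
Multiply by $W_\bS$ and sum over $\bS$. The first term on the right gives
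$\Omega_0^{ij}W$. By Lemma~\ref{cut} the second gives
$-\sum_{A,\bB}E(A,\hat B_j)F^{(i)}_AW_\bB$, which is $\sum_\alpha R^{ij}_\alpha W$ by
\eqref{RW}. In the same way the third gives $\sum_\alpha R^{ji}_\alpha W$. Thus
\[
\sum_\bS E(\hat S_i,\hat S_j)\,W_\bS=\frac{\Omega^{ij}W}{z_i-z_j}.
\]
The vector field $\partial_{\hat S_i}=\partial/\partial z_i+\partial_{S_i}$ kills
$W_\bS$. So by \eqref{dPsi},
\[
\kappa\sum_\bS\Bigl(\frac\partial{\partial z_i}+\partial_{S_i}\Bigr)(\Psi W_\bS)
=\Bigl(\mu^{(i)}+\sum_{j\ne i}\frac{\Omega^{ij}}{z_i-z_j}\Bigr)\Psi W ,
\]
which is the assertion. \qed

\section{Main theorems}\label{main}

The weights $\Lambda_j$ and the scalar products $(\alpha_i,\alpha_j)$ are arbitrary
throughout.

\begin{theorem}[{\cite[Theorems 7.1, 7.2]{FMTV}}]\label{general}
Every hypergeometric integral \eqref{u} with values in $M_\lambda$ satisfies the KZ
equations and the dynamical equations of Sect.~\ref{free}.
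\end{theorem}

\pf The right sides in Propositions~\ref{dyn} and \ref{kz} are sums of derivatives
with respect to $t_1,\dots,t_m$, so their integrals vanish. \qed

\noindent{\bf Proof of Theorem~\ref{hyper}.} By Lemma~\ref{quotient}, $\pi$ carries
the two Propositions to the same identities in $V$, and we integrate as before. If
$\alpha_A$ is not a root of $\g$, then $\pi(F_A)=0$ and the corresponding terms drop
out. By continuity, the identities in $V$ therefore require $\la\alpha,\mu\ra\ne0$
only for roots $\alpha$ of $\g$. \qed

We turn to completeness and compatibility. The monomials
$f_Iv=\bigotimes_jf_{i_{j,1}}\cdots f_{i_{j,s_j}}v_j$ that lie in $M_\lambda$ form a
basis of it. The next proof combines two known devices. Iterated residues of $W$
produce these monomials \cite{SV}, \cite{RSV}, and independence of hypergeometric
solutions can be tested at $\kappa=\infty$, cf.\ \cite[Lecture~4]{EFK}.

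\begin{proposition}\label{basis}
Let $z_1,\dots,z_n$ have distinct imaginary parts, and let $\xi\in\h$ satisfy
$\mathrm{Re}\,\la\alpha_i,\xi\ra>0$ for all $i$. There are cycles $\gamma_I$, one for
each monomial $f_Iv\in M_\lambda$, with the following property. For $1/\kappa$
outside a discrete subset of $\C$, the integrals over the $\gamma_I$ form a basis of
$M_\lambda$ at every point near $(z,\kappa\xi)$.
\end{proposition}

\pf Choose $\rho>0$ with $2\rho<|\mathrm{Im}(z_i-z_j)|$ for $i\ne j$. Given $I$,
enumerate $[m]$ as $(a_{j,l})$ so that $c(a_{j,l})=i_{j,l}$. Let $t_{a_{j,l}}$ run
counterclockwise along the curve of points at distance $\rho/l$ from the ray
$z_j+\R_{\ge0}$. Let $\gamma_I$ be the product of these $m$ disjoint curves.

On $\gamma_I$ each difference $t_p-t_q$ is bounded away from zero and avoids one of
the two real half-lines. So $W$ is bounded and $\log\Phi$ has a branch of size
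$O(\log(2+|t|))$, while $\exp(\sum_p\la\beta_p,\xi\ra t_p)$ decays exponentially. This
remains true, with the same curves, for nearby $z$ and $\xi$. Hence
\[
u_I=\int_{\gamma_I}\exp\Bigl(\sum_p\la\beta_p,\xi\ra t_p\Bigr)\,
\Phi^{\varepsilon}\,W\,dt
\]
is an entire function of $\varepsilon$. For $\varepsilon=1/\kappa$ and
$\mu=\kappa\xi$ it is a hypergeometric integral.

Put $\varepsilon=0$, and integrate first over the variable $t_a$, $a=a_{j,s_j}$, on
the innermost curve around $z_j$. The only pole enclosed is $t_a=z_j$. It occurs in
the terms of $W$ where $x_a$ stands next to $v_j$. So the residue of $W$ is the weight
function of the remaining variables, with $v_j$ replaced by $f_{c(a)}v_j$. Repeating
this for all variables, from the inside out, gives
\[
u_I|_{\varepsilon=0}=(2\pi\sqrt{-1})^m\exp\Bigl(\sum_jz_j\xi^{(j)}\Bigr)f_Iv ,
\]
a non-zero multiple of $f_Iv$. The determinant of the $u_I$ is thus an entire
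function of $\varepsilon$ that does not vanish at $0$, and its zeros are discrete.
\qed

\begin{corollary}\label{flat}
For every $\kappa$, the operators \eqref{KZ}, \eqref{D} commute pairwise, both on
$M$ and on $V$. In particular, Theorem~\ref{compat} holds.
\end{corollary}

\pf On $M_\lambda$ the joint system reads $\kappa\,du=\A u$, where
\[
\A=d\Bigl(\sum_jz_j\mu^{(j)}\Bigr)+\sum_{i<j}\Omega^{ij}\,d\log(z_i-z_j)
+\sum_{\alpha>0}\Delta_\alpha\,d\log\la\alpha,\mu\ra .
\]
This form is closed, so $(\kappa d-\A)^2=\A\wedge\A$ is rational in $(z,\mu)$ and
independent of $\kappa$. Take one value of $\kappa$ allowed by
Proposition~\ref{basis}. By Theorem~\ref{general}, $\A\wedge\A$ kills a basis of
$M_\lambda$ at each point of an open set. Hence it is zero. The statement for $V$
follows from Lemma~\ref{quotient}, since $\pi$ is surjective. \qed

The determinant formula of \cite{FMTV} follows too. Take $\dim M_\lambda$ solutions,
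and let $Y$ be their determinant in a fixed basis of $M_\lambda$. Then
$\kappa\,dY=(\tr\A)\,Y$, so that
\[
Y=C\exp\Bigl(\frac1\kappa\sum_jz_j\tr\mu^{(j)}\Bigr)
\prod_{\alpha>0}\la\alpha,\mu\ra^{(\tr\Delta_\alpha)/\kappa}
\prod_{i<j}(z_i-z_j)^{(\tr\Omega^{ij})/\kappa},
\]
with traces over $M_\lambda$ and $C$ independent of $(z,\mu)$. The same holds for
$V_\lambda$. For the integrals of Proposition~\ref{basis} we have $C\ne0$. Their
analytic continuations are therefore a fundamental system of solutions near every
point where $\A$ is regular.

\end{document}
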